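\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Mb}{\mathbf M}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Confidence Sets for Rumor Sources on Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rumor spreads over a tree, and we see only the nodes it has reached. Shah and Zaman showed that rumor centrality names the source with probability bounded away from zero, both on regular trees and on generic random trees with generic spreading times. To succeed with probability $1-\eps$ one must name several nodes. For regular trees with exponential spreading times, and for uniform attachment trees, the smallest sufficient number $K(\eps)$ is known to be $\exp(\Theta(\sqrt L))$, where $L=\ln(1/\eps)$. The constant in the exponent was not known.

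We determine $K(\eps)$ in these models up to a factor $1+o(1)$. For uniform attachment, $K(\eps)\sim \frac{e^2}{2\sqrt\pi}L^{-1/4}e^{2\sqrt L}$. We then treat supercritical Galton--Watson trees whose offspring law has an exponential moment. If the spreading time has density $\exp(-(\gamma+o(1))s^\beta)$, for any $\beta,\gamma>0$, then $\ln K(\eps)\sim\kappa L^{1/(1+\beta)}$ with an explicit $\kappa$, provided the degree of the source does not give it away. We also extend the exponential error bound of Shah and Zaman from exponential spreading times to arbitrary ones.
\end{abstract}

\section{Introduction}

Suppose that a rumor has been circulating in a network for a long time, and an investigator wants to know who started it. She has a map of the people who have heard it, but no dates. Her best single guess is right with positive probability, yet on a regular tree it is wrong more than two times in three. If she must be nearly certain, she has to draw up a list of suspects.

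The same need arises when one traces an epidemic or a computer virus, and in each case the cost of the follow-up grows with the length of the list. This raises two questions. First, how long must the list be if it is to miss the source with probability at most $\eps$? Second, how does the answer depend on the network and on the time the rumor takes to cross an edge? We answer both for trees, as $\eps\to0$.

\subsection{Related Work}

Shah and Zaman \cite{SZ11} introduced rumor centrality and showed that it gives the maximum likelihood estimator on regular trees with exponential spreading times. In \cite{SZ16}, our starting point, they computed its limiting detection probability there and showed that detection remains possible on generic random trees with generic spreading times. For exponential times they also showed that the $k$th infected node is mistaken for the source with probability exponentially small in $k$. They left this last question open for other spreading times.

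Confidence sets of bounded size were introduced by Bubeck, Devroye and Lugosi \cite{BDL}. For uniform attachment they proved $e^{c\sqrt L}\le K(\eps)\le e^{CL/\ln L}$, where $L=\ln(1/\eps)$. Khim and Loh \cite{KL} obtained such an upper bound for regular trees, and Crane and Xu \cite{CX} showed that ranking by rumor centrality is optimal in both models. The closest work to ours is that of Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT}. They proved $\ln K(\eps)=\Theta(\sqrt L)$ in both models, without matching constants. Banerjee and Bhamidi \cite{BB} used branching processes to obtain confidence sets of size polynomial in $1/\eps$ for general attachment rules. Recent papers compare centrality measures \cite{CDL} and add noise edges \cite{DLM}. We know of no earlier sharp bound on $K(\eps)$ for irregular underlying trees or for non-exponential spreading times.

We borrow several ideas. From \cite{AFKLT} we take the separation of the few nodes with large subtrees from the rest, and the comparison of each node with the most central one. The use of a long path leaving the source in lower bounds goes back to \cite{BDL}. Comparing a late node with many independent subtrees is the method of \cite{SZ16} and \cite{BB}. Our upper tail inequality is a tree version of the moment method in \cite{JOR}.

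\subsection{Summary of Results}

Precise statements are in Section~\ref{sec:results}.
\begin{enumerate}
\item \emph{Regular trees with exponential spreading times, and uniform attachment.} We find $K(\eps)$ up to a factor $1+o(1)$ (Theorem~\ref{thm:reg}).
\item \emph{Generic random trees, arbitrary spreading times.} The $k$th infected node is the rumor center with probability at most $Ce^{-ck}$ (Theorem~\ref{thm:err}).
\item \emph{Generic random trees, tails of order $\exp(-\gamma s^\beta)$.} For every $\beta>0$ we find $\ln K(\eps)$ up to a factor $1+o(1)$ (Theorem~\ref{thm:gen}). The lower bound applies to all estimators. The upper bound uses a weighted variant of rumor centrality.
\end{enumerate}

\section{Model, Problem Statement and Rumor Centrality}

\subsection{Model}

The underlying tree $\G$ has a root $o$, the source. The root has $\eta_0$ children, and every other node has an independent number of children distributed as $\eta$. Put $m=\Eb\eta$ and $Q(s)=\Eb s^\eta$, and let $q$ be the smallest fixed point of $Q$ in $[0,1]$. Throughout, $m>1$ and both $\eta$ and $\eta_0$ have a finite exponential moment. The $d$-regular tree is the case $\eta_0=d$, $\eta=d-1$.

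Write $|u|$ for the generation of $u$, and $u\preceq v$ if $u$ is an ancestor of $v$. Each node counts as its own ancestor and descendant. The edge above $u\neq o$ carries a spreading time $X_u$. These times are independent of $\G$ and are i.i.d.\ copies of a variable $X>0$ with law $F$. Node $v$ is infected at time $T_v=\sum_{o\prec u\preceq v}X_u$. We observe the unrooted, unlabeled tree $G(t)$ of nodes infected by time $t$. It has $n=n(t)$ nodes, of which $n_u=n_u(t)$ are descendants of $u$.

An \emph{estimator of size $K$} is a rule $H$, possibly randomized and commuting with isomorphisms, that selects at most $K$ nodes of a finite tree. It may depend on the laws of $\eta_0,\eta,X$. As in \cite{SZ16}, it does not know $t$. Its \emph{error} is $\limsup_{t\to\infty}\Pb(o\notin H(G(t)))$. Let $K(\eps)$ be the least size of an estimator with error at most $\eps$, and write $L=\ln(1/\eps)$.

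We also consider \emph{uniform attachment}, in which each new node joins a uniformly chosen existing node. We refer to this as the case $d=\infty$ and use $n$ in place of $t$.

\subsection{Rumor Centrality: An Estimator}

The rumor centrality $R(v)$ is the number of orders in which the observed tree can be grown from $v$. By \cite{SZ11}, for $z\preceq v$,
\begin{equation}\label{eq:ratio}
\frac{R(z)}{R(v)}=\prod_{z\prec u\preceq v}\frac{n-n_u}{n_u}.
\end{equation}
A maximizer of $R$ is a \emph{rumor center}. A node is a rumor center if and only if deleting it leaves no component with more than $n/2$ nodes. For regular trees with exponential times, and for uniform attachment, we have \cite{SZ11,CX}
\begin{equation}\label{eq:post}
\Pb(o=v\mid\text{observed tree})=R(v)\Big/\sum_uR(u),
\end{equation}
where the nodes are given uniformly random labels. In these models the $K$ nodes with the largest $R$ therefore form an optimal estimator of size $K$.

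\subsection{Prior Results}

Let $C_t^k$ be the event that the rumor center of $G(t)$, with ties broken at random, is the $k$th infected node.

\begin{thm}[\cite{SZ16}]\label{thm:SZ}
(a) On the $d$-regular tree, $d\ge3$, with exponential times, $\Pb(C^1_t)$ has an explicit positive limit, which tends to $1-\ln2$ as $d\to\infty$.
(b) If $\Pb(\eta_0\ge3)>0$ and $X$ has an absolutely continuous density, then $\liminf_t\Pb(C_t^1)>0$.
(c) If moreover $X$ is exponential and $\eta_0$ has the law of $\eta$, then $\limsup_t\Pb(C^k_t)\le Ce^{-ck}$.
\end{thm}

\begin{thm}[\cite{BDL,AFKLT}]
For $3\le d\le\infty$, with exponential times, $\ln K(\eps)=\Theta(\sqrt L)$.
\end{thm}

\section{Main Results}\label{sec:results}

\subsection{Regular Trees, SI Model with Exponential Spreading Times}

\begin{thm}\label{thm:reg}
Let $\G$ be $d$-regular, $d\ge3$, with exponential spreading times, and put $A_d=1-\frac{\ln(d-1)}{d-2}$. As $\eps\to0$,
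\[
K(\eps)\sim\frac{e^{2A_d}}{\sqrt{2(d-2)A_d}}\;\exp\big(2\sqrt{A_dL}\big).
\]
For uniform attachment,
\[
K(\eps)\sim\frac{e^2}{2\sqrt\pi}\;L^{-1/4}\exp\big(2\sqrt L\big).
\]
\end{thm}

In these models the optimal error for a tree with $n$ nodes is nondecreasing in $n$, because an observer can simulate further growth without knowing the source. So the same $K(\eps)$ results if the error must be at most $\eps$ for every $n$, which is the convention of \cite{AFKLT}.

\subsection{Generic Random Trees, SI Model with Generic Spreading Times}

We first remove the assumption of exponential times from Theorem~\ref{thm:SZ}(c).

\begin{thm}\label{thm:err}
For every law $F$ on $(0,\infty)$ there are $c,C>0$ such that, for all $k$,
\[
\limsup_{t\to\infty}\Pb(C_t^k)\le Ce^{-ck}.
\]
\end{thm}

To describe $K(\eps)$ we need to measure how hard it is to delay the infection of a subtree. Fix $\beta>0$.

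\begin{dfn}[Capacity]
For $z\ne o$ and a finite set $\Y$ of descendants of $z$, let
\[
\capa(z,\Y)=\min\Big\{\sum_{w\succeq z}\omega_w^\beta:\ \omega_w\ge0,\ \sum_{z\preceq w\preceq y}\omega_w\ge1\text{ for all }y\in\Y\Big\}.
\]
Let $\Y_r(z)$ be the set of nodes $r$ generations below $z$ that have infinite subtrees. Put $\chi_r(z)=\capa(z,\Y_r(z))$, and let $\chi(z)\in[0,1]$ be its decreasing limit as $r\to\infty$.
\end{dfn}

For $\beta\le1$, $\chi(z)$ is just the indicator that the subtree of $z$ is infinite. Let $a=\operatorname{ess\,inf}X$ and define
\[
\psi(\theta)=\Eb e^{-\theta(X+a)},\qquad h(g)=Q'\big(\Eb e^{-g\chi}\big),\qquad
A=\operatorname{area}\{(s,\theta)\in[0,\infty)^2:\psi(\theta)h(s^\beta)>1\}.
\]
We have $h(0)=m>1$ and, by Lemma~\ref{lem:cap}, $h(\infty)=Q'(q)<1$. Hence $0<A<\infty$.

\begin{thm}\label{thm:gen}
Let $\beta,\gamma>0$ and $\kappa=(1+\beta)(A/\beta)^{\beta/(1+\beta)}\gamma^{-1/(1+\beta)}$.
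\begin{enumerate}
\item[(i)] If $\Eb\exp(\gamma'X^\beta)<\infty$ for all $\gamma'<\gamma$, then $\ln K(\eps)\le(\kappa+o(1))L^{1/(1+\beta)}$.
\item[(ii)] If $X$ has a density $f$ with $\liminf_{s\to\infty}s^{-\beta}\ln f(s)\ge-\gamma$, and $\Pb(\eta_0=i_*+1)\Pb(\eta=i_*)>0$ for some $i_*\ge0$, then $\ln K(\eps)\ge(\kappa-o(1))L^{1/(1+\beta)}$.
\end{enumerate}
In particular, if $\ln f(s)\sim-\gamma s^\beta$ and such an $i_*$ exists, then $\ln K(\eps)\sim\kappa L^{1/(1+\beta)}$.
\end{thm}

The condition on $i_*$ says only that the source can have the same degree as another node.

\subsection{Spreading Times and Tree Structure: Discussion}

For $\beta=1$ the theorem reads $\ln K(\eps)\sim2\sqrt{AL/\gamma}$. If $X$ is exponential with rate one, then $A=\int_0^\infty(h(g)-1)_+\,dg$. This equals $A_d$ on the $d$-regular tree, in agreement with Theorem~\ref{thm:reg}. For the Poisson tree, the local limit of sparse Erd\H os--R\'enyi graphs,
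\[
A=\int_0^\infty\big(me^{-m(1-q)(1-e^{-g})}-1\big)_+\,dg .
\]
Thus the square-root law holds on all these trees, but it depends on the tail of $X$ being exponential.

Rumor centrality itself cannot give Theorem~\ref{thm:gen}(i). Suppose that $\eta_0=1$ and $\G$ is infinite, which has positive probability in the Poisson case. By \eqref{eq:ratio} and \eqref{eq:nerman} below, $R(v)/R(o)\to\infty$ for every $v\ne o$ with an infinite subtree. The rank of the source then tends to infinity.

The following heuristic explains the estimator we use instead. For a node at distance $k$ from the rumor center to be the source, the branches along the connecting path must have been delayed by times of order $k$. Delaying a branch by $\sigma$ has probability about $\exp(-\gamma\chi\sigma^\beta)$. The total cost is of order $k^{1+\beta}$, while there are $e^{\Theta(k)}$ such nodes. Our estimator ranks nodes by an estimate of this cost.

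\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Background: An Upper Tail Inequality}

Both upper bounds rest on the fact that counts of plausible sources are very unlikely to be much larger than their means.

\begin{lem}\label{lem:mom}
Consider a rooted forest in which each node has at most $\Delta\ge2$ children and the nodes carry independent labels. Let $I_v\in\{0,1\}$, with $I_v=0$ beyond generation $D$, and put $N=\sum_vI_v$. Suppose that
\begin{enumerate}
\item[(a)] $I_v$ is a function of the labels at most $r$ generations below an ancestor of $v$;
\item[(b)] for each $z$ we have $\sum_{v\succeq z}I_v\le J_z$, where $J_z$ is a function of the labels in the subtree of $z$, and $\Eb J_z\le J$ for a constant $J\ge1$.
\end{enumerate}
Then $\Eb N^p\le\big(\Eb N+4p(D+1)\Delta^{r+1}J\big)^p$ for all integers $p\ge1$.
\end{lem}

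\begin{proof}
Fix $j<p$ nodes of generation at most $D$, and let $I$ be the product of their indicators. Let $\mathcal R$ be the set of nodes at most $r$ generations below an ancestor of one of them. It is closed under taking ancestors, $|\mathcal R|\le2p(D+1)\Delta^r$, and its labels determine $I$.

The trees of the forest that miss $\mathcal R$ contribute to $N$ independently of $I$, with mean at most $\Eb N$. Every other node lies in $\mathcal R$, or descends from a node $z\notin\mathcal R$ whose parent is in $\mathcal R$. For such $z$, $J_z$ is independent of $I$. Hence $\Eb[IN]\le\Eb[I]\,(\Eb N+|\mathcal R|(1+\Delta J))$. Sum over the $j$ nodes and use induction on $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}: $d$-Regular Trees}

\subsubsection{Background: P\'olya Urns.}

With exponential times, $n(t)\to\infty$ and $n(t)$ is independent of the sequence of trees visited. We may therefore index the process by $n$. Put $b=1/(d-2)$ and $A=A_d$. For $d=\infty$ put $b=0$ and $A=1$, and order children by birth.

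We use the standard urn limits (see \cite{BDL,KL,AFKLT}). Almost surely $n_u/n\to M_u$ for all $u$. The \emph{splitting vectors} $(M_{ui}/M_u)_i$, where $ui$ is the $i$th child of $u$, are independent and sum to one. They are Dirichlet$(b,\dots,b)$ for $d<\infty$, and are given by uniform stick breaking for $d=\infty$. In both cases, for $u\ne o$ and measurable $\varphi\ge0$,
\begin{equation}\label{eq:int}
\Eb\sum_i\varphi\big(\ln(M_u/M_{ui})\big)=(1+b)\int_0^\infty\varphi(s)e^{-bs}\,ds .
\end{equation}
It follows that $\Eb\sum_{|u|=k}M_u^2\le(2/3)^{k-1}$, so only finitely many $M_u$ exceed any positive level. Since the splitting vectors sum to one, the convergence $n_u/n\to M_u$ is then uniform in $u$.

\subsubsection{Setup and Notation.}

Let $Y_n(v)=\ln(\max_uR(u)/R(v))$ and $N_n^*(x)=\#\{v:Y_n(v)\le x\}$. For $z\ne o$ put $s_z=\ln(1/M_z)$ and
\[
N_z(x,s)=\#\Big\{v\succeq z:\sum_{z\preceq u\preceq v}\big(s+\ln(M_z/M_u)\big)\le x\Big\},\qquad\mu(x,s)=\Eb N_z(x,s).
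\]
The count $N_z(x,s)$ depends only on the splitting vectors in the subtree of $z$, and it is nonincreasing in $s$. Define
\[
\Lambda(x)=\sqrt{\frac b{2A}}\;e^{2\sqrt{Ax}}\quad(d<\infty),\qquad\Lambda(x)=\frac{e^{2\sqrt x}}{2\sqrt\pi\,x^{1/4}}\quad(d=\infty).
\]
Note that $\Lambda(x+O(1))\sim\Lambda(x)$.

\subsubsection{The Expected Count.}

\begin{lem}\label{lem:mean}
As $x\to\infty$, $\mu(x,s)\sim e^{-s}\Lambda(x)$ uniformly for $0\le s\le\ln^2x$.
\end{lem}

\begin{proof}
Let $\phi(\theta)=(1+b)/(b+\theta)$. Direct integration gives
\[
\int_0^1\ln\phi(\theta)\,d\theta=\int_0^1\frac{\theta\,d\theta}{b+\theta}=A,\qquad\sigma^2:=\int_0^1\frac{\theta^2\,d\theta}{(b+\theta)^2}=2A-\frac1{1+b}.
\]
Put $\lambda=\sqrt{A/x}$, $\Pi_k=\prod_{j=1}^k\phi(\lambda j)$ and $S_k=\sum_{j=1}^k\frac{\lambda j}{b+\lambda j}E_j$, where the $E_j$ are independent standard exponentials.

If $v$ is $k$ generations below $z$, the logarithmic ratio on the $j$th edge counted from $v$ occurs $j$ times in the sum defining $N_z$. Apply \eqref{eq:int} to each edge and tilt the $j$th integral by $e^{-\lambda js}$. This gives
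\begin{equation}\label{eq:tilt}
\mu(x,s)=e^{A/\lambda}\sum_{k\ge0}\Pi_k\,e^{-\lambda(k+1)s}P_k,\qquad P_k=\Eb\big[e^{S_k-x_k};\,S_k\le x_k\big]\le1,
\end{equation}
where $x_k=A/\lambda-\lambda(k+1)s$.

Write $k=1/\lambda+y\lambda^{-1/2}$ and $\Pi^*=\Pi_{\lfloor1/\lambda\rfloor}$. Uniformly for $|y|\le\lambda^{-1/8}$, Taylor expansion gives
\[
\Pi_k\sim\Pi^*e^{-y^2/(2(1+b))},\qquad e^{-\lambda(k+1)s}\sim e^{-s},\qquad
\Eb S_k-x_k=\frac{y+o(1)}{(1+b)\sqrt\lambda},\qquad\operatorname{Var}S_k\sim\frac{\sigma^2}\lambda .
\]
Since $\Pi_{k+1}/\Pi_k$ is decreasing in $k$, the $\Pi_k$ with $|y|>\lambda^{-1/8}$ sum to at most $\Pi^*\exp(-c\lambda^{-1/4})=o(\Pi^*e^{-s})$. We may ignore those terms.

In the remaining range, the coefficients in $S_k$ are at most $1$, and at least $c/\lambda$ of them exceed $c$. So the characteristic function of the standardized $S_k$ converges to $e^{-\xi^2/2}$, and its modulus is at most $(1+c\xi^2)^{-1}$. By Fourier inversion the standardized densities converge uniformly to the normal density. Therefore, uniformly in this range,
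\[
P_k=\sqrt{\frac\lambda{2\pi\sigma^2}}\Big(e^{-y^2/(2\sigma^2(1+b)^2)}+o(1)\Big).
\]
Now \eqref{eq:tilt} is a Riemann sum with mesh $\sqrt\lambda$ for a Gaussian integral. Using $\sigma^2(1+b)+1=2A(1+b)$, we get
\[
\mu(x,s)\sim e^{A/\lambda-s}\,\Pi^*\sqrt{\frac{1+b}{2A}} .
\]
For $b>0$ the trapezoid rule gives $\Pi^*\sim e^{A/\lambda}\sqrt{b/(1+b)}$. For $b=0$ Stirling's formula gives $\Pi^*\sim e^{1/\lambda}\sqrt{\lambda/(2\pi)}$.
\end{proof}

\subsubsection{Concentration.}

\begin{lem}\label{lem:conc}
Fix $\delta>0$. For all large $x$, $\limsup_n\Pb\big(N_n^*(x)>(1+\delta)\Lambda(x)\big)\le e^{-2x}$.
\end{lem}

\begin{proof}
Let $\rho=x^{-8}$, $\mathcal U=\{u:M_u\ge\rho\}$, and let $\mathcal L$ be the set of nodes outside $\mathcal U$ whose parent is in $\mathcal U$. If $v\succeq z\in\mathcal L$, then \eqref{eq:ratio} gives
\[
Y_n(v)\ge\sum_{z\preceq u\preceq v}\ln\frac{n-n_u}{n_u}.
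\]
For large $n$ every term has $n_u\le2\rho n$. So $Y_n(v)\le x$ allows at most $x$ terms and forces $n_v\ge e^{-x}n/2$, which confines $v$ to a finite set. Passing to the limit on this set, we obtain almost surely, for large $n$,
\begin{equation}\label{eq:cut}
N_n^*(x)\le|\mathcal U|+\sum_{z\in\mathcal L}N_z(x+2,s_z).
\end{equation}

Put $D=\lceil x^2\rceil$. Call a node \emph{ordinary} if its generation is at most $D$ and each of its non-root ancestors is among the first $D$ children of its parent. For $d=\infty$ we have $\Eb\sum_{i>D}M_{ui}/M_u=2^{-D}$. Markov's inequality for $\sum M_u^2$ therefore shows that, except with probability $Ce^{2x-cD}$, all nodes with $M_u\ge e^{-x-2}$ are ordinary. In that case $|\mathcal U|\le(D+1)/\rho=o(\Lambda(x))$, and the sum in \eqref{eq:cut} equals the sum $N'$ in which only ordinary nodes are counted.

Condition on $\mathcal U$ and its splitting vectors. This fixes $\mathcal L$ and the $s_z$, and does not change the law of the other splitting vectors. The set $\mathcal L$ has $O(x^{12})$ ordinary members, and $\sum_{z\in\mathcal L}M_z\le1$. Lemma~\ref{lem:mean} and monotonicity in $s$ bound the conditional mean of $N'$ by
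\[
(1+o(1))\Lambda(x)\big(1+O(x^{12})e^{-\ln^2x}\big)=(1+o(1))\Lambda(x).
\]
Apply Lemma~\ref{lem:mom} to the forest of ordinary descendants of $\mathcal L$, labeled by their splitting vectors. Take $r=0$, $p=\Delta=D$, $J_z=N_z(x+2,\ln(1/\rho))$ and $J=2\rho\Lambda(x)$. Since $D^3\rho\to0$, we get $\Eb(N')^D\le((1+o(1))\Lambda(x))^D$. Hence $\Pb(N'>(1+\delta/2)\Lambda(x))\le(1+\delta/3)^{-D}$, which proves the lemma.
\end{proof}

\subsubsection{The Error Probability.}

Fix $\delta\in(0,1)$ and let $x$ be large.

Suppose first that $K\ge(1+\delta)\Lambda(x)$. The $K$ most central nodes miss the source only if $N_n^*(x)>K$ or $Y_n(o)>x$. By \eqref{eq:post}, a node with $Y_n(v)>y$ is the source with conditional probability at most $e^{-y}$. So Lemma~\ref{lem:conc} gives, for $y\ge x$,
\[
\limsup_n\Pb\big(y<Y_n(o)\le y+1\big)\le2\Lambda(y+1)e^{-y}+e^{-2(y+1)}.
\]
The sequence $Y_n(o)$ is tight by \eqref{eq:ratio}, since the rumor center stays in a finite set and $M_u<1$ for $u\ne o$. Summing over $y=x,x+1,\dots$ bounds the error by $Ce^{-x}\Lambda(x)$.

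Suppose next that $K\le(1-\delta)\Lambda(x)$. Let $\mathcal C_n$ be the event that $o$ is the unique rumor center. Its conditional probability given the tree is at most the largest probability in \eqref{eq:post}. Each of the $N_n^*(x)$ nodes has at least $e^{-x}$ times that probability, so every estimator of size $K$ fails with probability at least
\[
e^{-x}\,\Eb\big[\mathbf 1_{\mathcal C_n}(N_n^*(x)-K)_+\big].
\]
The event $\mathcal C=\{\max_{|z|=1}M_z<1/2\}$ has positive probability. On it, $\mathcal C_n$ holds for large $n$, and \eqref{eq:ratio} gives $\liminf_nN_n^*(x)\ge\sum_{|z|=1}N_z(x-1,s_z)$. By Lemma~\ref{lem:mean} and $\sum_{|z|=1}M_z=1$, the conditional mean of this sum given $\mathcal C$ is at least $(1-o(1))\Lambda(x)$. By Fatou's lemma the error is at least $\frac\delta2\Pb(\mathcal C)e^{-x}\Lambda(x)$.

Finally take $x_\pm=L+2\sqrt{AL}\pm\ln L$. Then $2\sqrt{Ax_\pm}=2\sqrt{AL}+2A+o(1)$. Consequently
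\[
\Lambda(x_\pm)\sim e^{2A}\Lambda(L),\qquad e^{-x_+}\Lambda(x_+)=o(\eps),\qquad e^{-x_-}\Lambda(x_-)/\eps\to\infty .
\]
As $\delta$ is arbitrary, $K(\eps)\sim e^{2A}\Lambda(L)$. This proves Theorem~\ref{thm:reg}. \qed

\subsection{Proof of Theorem \ref{thm:err}: Error of the Rumor Center}

\subsubsection{Background: Age-Dependent Branching Processes.}

Define $\alpha>0$ by $m\Eb e^{-\alpha X}=1$, and let
\[
W_u=\lim_{k\to\infty}\sum_{v\succeq u,\ |v|=|u|+k}e^{-\alpha(T_v-T_u)},\qquad V_u=e^{-\alpha T_u}W_u .
\]
The following facts hold whenever $\Eb[\eta\ln\eta]<\infty$; see \cite{Big,Ner}, and \cite{Gat} for lattice $F$. The limits exist, and $\Eb W_u=1$ for $u\ne o$. Almost surely $W_u>0$ exactly when the subtree of $u$ is infinite. Each $V_u$ is the sum of the values of $V$ at the children of $u$. Almost surely, when $\G$ is infinite,
\begin{equation}\label{eq:nerman}
n_u(t)/n(t)\to V_u/V_o\qquad\text{for all }u .
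\end{equation}

We also need
\begin{equation}\label{eq:Wtail}
\Pb(W_u>y)\le Ce^{-cy}\qquad(u\ne o).
\end{equation}
This follows from a standard induction \cite{Ros}. Let $Z_j=\sum_{i\le\eta}e^{-j\alpha X_i}$, so that $Z_2\le Z_1\le\eta$, $\Eb Z_1=1$ and $\Eb Z_2<1$. For $0\le\theta\le1/C_1$,
\[
\Eb e^{\theta Z_1+C_1\theta^2Z_2}\le1+\theta+C_1\theta^2\Eb Z_2+2\theta^2\Eb[\eta^2e^{2\theta\eta}].
\]
If $C_1$ is large, this is at most $e^{\theta+C_1\theta^2}$. By induction on $k$, the moment generating function of the $k$th sum defining $W_u$ obeys the same bound. Fatou's lemma gives \eqref{eq:Wtail}.

\subsubsection{Late Nodes Have Small Subtrees.}

List the nodes as $v_1=o,v_2,\dots$ in order of infection, breaking ties by a fixed rule. Put $\tau_k=T_{v_k}$, with $\tau_k=\infty$ if $|\G|<k$.

\begin{lem}\label{lem:late}
Except with probability $Ce^{-ck}$, either $\tau_k=\infty$, or $V_o\ge cke^{-\alpha\tau_k}$ and $2V_{v_k}<V_o$.
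\end{lem}

\begin{proof}
Choose $t_1$ with $m\Pb(X\le t_1)>1$, and call a child \emph{quick} if its edge time is at most $t_1$. Reveal the children and edge times of $v_1,v_2,\dots,v_{k-1}$ in turn. Each step determines the next node on the list. So the numbers of quick children of $v_2,v_3,\dots$ form an initial segment of an i.i.d.\ nonnegative sequence with mean greater than one.

By Chernoff's bound there is $c_1>0$ such that, except with probability $Ce^{-ck}$, either $\tau_k=\infty$ or at least $(1+c_1)k$ quick children have been revealed. In the second case at least $c_1k$ of them are not among $v_1,\dots,v_k$, and they are infected by time $\tau_k+t_1$. Their subtrees and the subtree of $v_k$ are disjoint and unexplored. So their values of $W$ are conditionally i.i.d.\ with mean one. A second Chernoff bound gives
\[
V_o-V_{v_k}\ge c_2ke^{-\alpha\tau_k},\qquad c_2=c_1e^{-\alpha t_1}/2,
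\]
except with probability $Ce^{-ck}$. By \eqref{eq:Wtail}, $W_{v_k}<c_2k$ except with probability $Ce^{-ck}$.
\end{proof}

On the event in the lemma, if $v_k$ exists then $\G$ is infinite, and \eqref{eq:nerman} gives $n_{v_k}<n/2$ for large $t$. Such a node is not a rumor center. This proves Theorem~\ref{thm:err}. \qed

\subsection{Proof of Theorem \ref{thm:gen}(i): Upper Bound for Random Trees}

\subsubsection{Setup and Notation.}

Fix $\gamma_1<\gamma$. Let $L$ be large and put
\begin{gather*}
x=(L+2)/\gamma_1,\qquad D=\lceil L^2\rceil,\qquad\Delta=\lceil L^3\rceil,\\
\ell=\lceil\ln^2L\rceil,\qquad B_0=(\ln L)^{4/\beta},\qquad B=B_0\ln^3L .
\end{gather*}
A node is \emph{thick} if it has at least $\Delta$ descendants exactly $\ell$ generations below it. Given $z$, take each thick node $\ell$ generations below $z$ and choose one of its descendants a further $\ell$ generations down. Let $\hat\chi(z)=\capa(z,\Y)$, where $\Y$ is the set of chosen nodes. The value does not depend on the choices.

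\begin{dfn}[The estimator]
Root the observed tree at a rumor center $v^*$, and compute the subtree sizes $n_z^*$ and the weights $\hat\chi(z)$ for this rooting. Let $\mathcal S(v)$ be the set of nodes off the path from $v^*$ to $v$ whose parent lies strictly between $v^*$ and $v$. Put
\[
\Phi(v)=\sum_{z\in\mathcal S(v)}\hat\chi(z)\Big(\frac1\alpha\ln\frac n{n_z^*}+a\dist(v^*,z)-B\Big)_+^\beta .
\]
Among the nodes within distance $D$ of $v^*$, output the $K$ with the smallest $\Phi$, or all of them if there are fewer. Ties are broken at random.
\end{dfn}

For the analysis, $\G$ is again rooted at $o$. Put $\tilde T_u=T_u+a|u|$. For $u\prec v$ let $\xi_u(v)$ be the sum of $\hat\chi(w)$ over the children $w$ of $u$ that are not ancestors of $v$. For $o\ne z\preceq v$ define
\[
\Psi_z(v)=\sum_{z\preceq u\prec v}\xi_u(v)\big(\tilde T_u-\tilde T_z-2B\big)_+^\beta .
\]
Let $N_z$ count the nodes $v$ with $\Psi_z(v)\le x$ that are reached from $z$ in at most $D$ steps, each to one of the first $\Delta$ children. We use two lemmas, whose proofs are given after the main argument.

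\begin{lem}\label{lem:cap}
Almost surely $\chi(z)>0$ exactly when the subtree of $z$ is infinite. For each $\delta>0$, $\Pb(\hat\chi(z)<\chi(z)-\delta)\to0$ as $L\to\infty$.
\end{lem}

\begin{lem}\label{lem:count}
There is a number $\bar N$ with $\Pb(N_z>\bar N)\le e^{-\Delta}$ and
\[
\ln\bar N\le(1+o(1))(1+\beta)(A/\beta)^{\beta/(1+\beta)}x^{1/(1+\beta)}.
\]
\end{lem}

We show that the estimator with $K=\lceil D+D\Delta\bar N\rceil$ has error at most $\eps$. Letting $\gamma_1\uparrow\gamma$ then proves part (i).

\subsubsection{Step 1: A Likely Event.}

Call $v_1,\dots,v_D$ \emph{early}. Consider the following conditions.
\begin{enumerate}
\item[(E1)] Either $|\G|<D$, or $V_o\ge e^{-\alpha\tau_D}$ and $2V_u<V_o$ for every node $u$ that is not early.
\item[(E2)] Every $u$ with $|u|\le3D$ has at most $\Delta$ children. If also $u\ne o$, then $W_u\le\Delta$ and $N_u\le\bar N$, and if $u$ is thick then some node $y$, $\ell$ generations below $u$, has $W_y\ge1$.
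\item[(E3)] We have $\sum_w(X_w-B_0)_+^\beta\le x$, where the sum is over the non-root nodes at most $2\ell+1$ generations below an early node.
\end{enumerate}
By Lemma~\ref{lem:late}, summed over $k\ge D$, (E1) fails with probability at most $Ce^{-cD}$. The expected number of nodes in (E2) is at most $Cm^{3D}$. Each violates it with probability at most $Ce^{-c\Delta}$, by the moment assumptions, \eqref{eq:Wtail}, Lemma~\ref{lem:count} and $\Pb(W_y\ge1)>0$. So (E1) and (E2) fail with probability $o(\eps)$.

For (E3), condition on a tree $\G$ that satisfies the degree bound in (E2). For $j=1,\dots,D$, reveal the times in the $2\ell+1$ generations below $v_j$ that are still unknown. Each $v_j$ is determined by the earlier steps. The revealed times thus form an initial segment of an i.i.d.\ sequence, of length at most $2D\Delta^{2\ell+1}=e^{O(\ln^3L)}$. Since $\gamma_1<\gamma$,
\[
\Eb\exp\big(\gamma_1(X-B_0)_+^\beta\big)\le1+\Eb\big[e^{\gamma_1X^\beta};X>B_0\big]\le1+Ce^{-c\ln^4L}.
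\]
By Markov's inequality, (E3) fails with conditional probability at most $2e^{-\gamma_1x}<\eps/3$.

It now suffices to show that under (E1)--(E3) the estimator contains $o$ for all large $t$. This is clear if $|\G|<D$, so assume otherwise. Then $\G$ is infinite by (E1). For large $t$ the first $3D$ generations are infected. A rumor center that is not early would descend from one of the finitely many non-early children $u$ of early nodes, and would force $n_u\ge n/2$. So by (E1) and \eqref{eq:nerman}, for large $t$ the center $v^*$ is early and satisfies $2V_{v^*}\ge V_o$. In particular $\dist(v^*,o)\le D$.

\subsubsection{Step 2: The Source Has a Low Score.}

If $v^*=o$ then $\Phi(o)=0$. Otherwise $V_o\le2\Delta e^{-\alpha T_{v^*}}$ by (E2). Let $z\in\mathcal S(o)$ have parent $u$. The subtree of $z$ is the same for both rootings. By (E2), the set $\Y$ defining $\hat\chi(z)$ can be chosen so that $W_y\ge1$, and hence $V_z\ge e^{-\alpha T_y}$, for all $y\in\Y$. Also $T_{v^*}\ge T_u+a\dist(v^*,u)$. For large $t$ and each $y\in\Y$ we obtain
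\begin{align*}
\sigma_z:=\frac1\alpha\ln\frac n{n_z}+a\dist(v^*,z)-B
&\le T_y-T_u+a+\frac{\ln(2\Delta)}\alpha+1-B\\
&\le T_y-T_u-(2\ell+1)B_0\ \le\sum_{z\preceq w\preceq y}(X_w-B_0)_+ .
\end{align*}
If $\sigma_z>0$, the numbers $\omega_w=(X_w-B_0)_+/\sigma_z$ are thus admissible in the definition of $\capa(z,\Y)$. Therefore
\[
\hat\chi(z)(\sigma_z)_+^\beta\le\sum_{w\succeq z,\ |w|\le|z|+2\ell}(X_w-B_0)_+^\beta .
\]
The subtrees of the nodes $z\in\mathcal S(o)$ are disjoint, and their parents are early. So (E3) gives $\Phi(o)\le x$.

\subsubsection{Step 3: Few Nodes Have a Low Score.}

Let $v$ be a node within distance $D$ of $v^*$ that is not early, and let $z$ be its first non-early ancestor. There are at most $D\Delta$ possible $z$. We have $T_z\ge\tau_D$, so $V_o\ge e^{-\alpha T_z}$. The two rootings agree on the subtree of $z$.

Let $z\preceq u\prec v$, and let $w$ be a child of $u$ that is not an ancestor of $v$. Then $w\in\mathcal S(v)$, $V_w\le\Delta e^{-\alpha T_u}$ and $\dist(v^*,w)\ge|u|-|z|$. For large $t$ it follows that
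\[
\frac1\alpha\ln\frac n{n_w}+a\dist(v^*,w)-B\ge\tilde T_u-\tilde T_z-2B .
\]
Hence $\Phi(v)\ge\Psi_z(v)$. By (E2), at most $D+D\Delta\bar N\le K$ nodes within distance $D$ of $v^*$ have $\Phi\le x$. The source is one of them, so it is in the output. \qed

\subsubsection{Proof of Lemma \ref{lem:cap}.}

Let $p_j$ be the probability that a node has a thick descendant exactly $j$ generations below it. Since $m^\ell/\Delta\to\infty$, the Kesten--Stigum theorem \cite{AN} gives $p_0\to1-q$. Since $1-p_{j+1}=Q(1-p_j)$, every $p_j$ lies between $p_0$ and $1-q$.

Call a descendant of $z$ \emph{live} if it is an ancestor of a thick node $\ell$ generations below $z$. A given node is live and has a finite subtree with probability $o(1)$. So for fixed $r$, with probability $1-o(1)$, the live nodes in the first $r$ generations below $z$ are exactly those with infinite subtrees. For $\beta\le1$ the case $r=0$ proves the lemma.

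Let $\beta>1$ and $\beta'=\beta/(\beta-1)$. A \emph{flow} to $\Y$ is a probability measure on $\Y$. Write $\varphi_w$ for the mass it gives to the descendants of $w$, and call $\sum_{w\succeq z}\varphi_w^{\beta'}$ its \emph{energy}. By the minimax theorem and H\"older duality, $\capa(z,\Y)^{-1/(\beta-1)}$ is the least energy of a flow to $\Y$.

Given that $z$ is live, the live nodes form an inhomogeneous branching process. Up to its last generation, each node has at least one child, and has at least two with probability at least $c$. So splitting a flow equally among live children multiplies the expected energy of a generation by at most some $\varrho<1$. The same is true of the nodes with infinite subtrees. Hence, given that the subtree of $z$ is infinite, $\chi_r^{-1/(\beta-1)}$ has bounded expectation. This proves the first claim.

Let $\mathcal R_r$ be the least energy of a flow to the live nodes $r$ generations below $z$. The last generation of an optimal flow has energy at most $\mathcal R_r-\mathcal R_{r-1}$. Continue this flow by equal splitting down to generation $\ell$, and then along single paths for $\ell$ more generations. Given the live nodes up to generation $r$, the added energy has mean at most
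\[
(\mathcal R_r-\mathcal R_{r-1})\Big(\sum_{j\ge1}\varrho^j+\ell\varrho^{\ell-r}\Big)\le C(\mathcal R_r-\mathcal R_{r-1})
\]
for large $L$, where $C$ does not depend on $r$. When the subtree of $z$ is infinite, $\mathcal R_r$ and $\mathcal R_{r-1}$ equal $\chi_r^{-1/(\beta-1)}$ and $\chi_{r-1}^{-1/(\beta-1)}$ outside an event of probability $o(1)$. These have the same finite limit $\chi^{-1/(\beta-1)}$ as $r\to\infty$. Apply Markov's inequality, and let first $L$ and then $r$ tend to infinity. \qed

\subsubsection{Proof of Lemma \ref{lem:count}.}

Put $h_L(g)=Q'(\Eb e^{-g\hat\chi})$ and
\[
\theta_L(s)=\inf\{\theta\ge0:\psi(\theta)h_L(s^\beta)\le1\},\qquad A_L=\int_0^\infty\theta_L(s)\,ds .
\]
The function $\theta_L$ is nonincreasing and at most $\alpha$. Lemma~\ref{lem:cap} gives $\limsup_Lh_L(g)\le h(g)$ for each $g$. So $\theta_L$ vanishes outside a fixed interval for large $L$, and Fatou's lemma gives $\limsup_LA_L\le A$.

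Let $\lambda=(A/(\beta x))^{1/(1+\beta)}$ and $g(s)=(\lambda(s-2B)_+)^\beta$. Let $(S_j)$ be a random walk from $0$ with steps distributed as $X+a$. The subtrees of siblings are independent, so
\begin{equation}\label{eq:m2o}
\Eb\sum_{v\succeq z,\ |v|=|z|+k}e^{-\lambda^\beta\Psi_z(v)}=\Eb\prod_{j=0}^{k-1}h_L(g(S_j)).
\end{equation}
Define $U(s)=\int_s^\infty\theta_L(\lambda(y-3B)_+)\,dy\ge0$. Then $U(0)\le3\alpha B+A_L/\lambda$. When $X+a\le B$, monotonicity of $\theta_L$ gives
\[
U(s+X+a)\le U(s)-(X+a)\,\theta_L(\lambda(s-2B)_+).
\]
Since $U$ is nonincreasing and $h_L\le m$, we deduce
\[
h_L(g(s))\,\Eb e^{U(s+X+a)}\le\big(1+m\Pb(X+a>B)\big)e^{U(s)}\le(1+1/D)e^{U(s)} .
\]
By induction, \eqref{eq:m2o} is at most $(1+1/D)^ke^{U(0)}$. Summing over $k\le D$ yields
\[
\Eb N_z\le J:=e(D+1)\exp\big(\lambda^\beta x+A_L/\lambda+3\alpha B\big).
\]

Now apply Lemma~\ref{lem:mom} to the full $\Delta$-ary tree of possible descendants of $z$. The label of a node consists of its number of children, their edge times, and the entire subtrees of any children after the $\Delta$th. Condition (a) holds with $r=2\ell$. Condition (b) holds with $J_{z'}=N_{z'}$, because $\Psi_{z'}(v)\le\Psi_z(v)$ for $z\preceq z'\preceq v$. With $p=\Delta$, Markov's inequality shows that
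\[
\bar N=eJ\big(1+4(D+1)\Delta^{2\ell+2}\big)
\]
satisfies $\Pb(N_z>\bar N)\le e^{-\Delta}$. Finally $\ln\bar N\le(1+1/\beta+o(1))A/\lambda$, which is the stated bound. \qed

\subsection{Proof of Theorem \ref{thm:gen}(ii): Lower Bound for Random Trees}

We find many nodes that could have been the source after an inexpensive change of the spreading times. Only their expected number matters.

\subsubsection{Setup and Notation.}

Fix $\gamma_1>\gamma$ and $s_0>0$ such that $f(s)\ge e^{-\gamma_1s^\beta}$ for $s\ge s_0$. Fix $\delta>0$, an integer $r$, and a large integer $M\ge i_*$.

Consider the tree, with its times, together with a marked node $v$ of generation $k$. Let $\Mb$ be the measure on such marked trees obtained by summing over $v$ and taking expectations. Write $o=u_0,\dots,u_k=v$ for the path to $v$, and put $X_j=X_{u_j}$, $T_j=T_{u_j}$ and $\tilde T_j=T_j+aj$. A \emph{side branch} at $u_j$ is the subtree of a child of $u_j$ off the path, together with its times and the time on the edge above it.

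If we forget the position of the path among siblings, $\Mb$ is a product measure. The $X_j$ have law $F$, and the side branches are i.i.d. The number $i_j$ of side branches at $u_j$ takes the value $i$ with weight
\[
(i+1)\Pb(\eta_0=i+1)\ \ (j=0),\qquad(i+1)\Pb(\eta=i+1)\ \ (0<j<k),\qquad\Pb(\eta=i)\ \ (j=k).
\]
Let $\mathcal D=\{i_0=i_k=i_*\text{ and }i_j\le M\text{ for all }j\}$. The restriction of $\Mb$ to $\mathcal D$ is invariant under reversal of the path. In any tree, at most $(M+1)^k$ nodes $v$ satisfy $\mathcal D$.

Let $\Gamma=\{s\le M:f(s)\le M\}$. Call a side branch \emph{tame} if its generations $0,\dots,r$ contain at most $M$ nodes, all with times in $\Gamma$. Let $\xi_j$ be the sum of $\chi_r$ over the side branches at $u_j$, and put $\Psi=\sum_j\xi_j\tilde T_j^\beta$. Let $\mathcal A_0$ be the part of $\mathcal D$ where all side branches are tame and all $X_j\le M$. Define
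\[
\tilde\psi(\theta)=\Eb[e^{-\theta(X+a)};X\le M],\qquad
\tilde h(g)=\sum_{i\le M}(i+1)\Pb(\eta=i+1)\,\Eb[e^{-g\chi_r};\text{tame}]^i .
\]
Let $\tilde A$ be the area defined like $A$ from these two functions. By monotone convergence, $\tilde A\to A$ as first $M$ and then $r$ tend to infinity. We take $M$ large enough that $\tilde\psi(0)\tilde h(0)>1$.

\subsubsection{Step 1: Many Candidates.}

Since $\tilde h\le h$, the equation $\tilde\psi(\theta)\tilde h(s^\beta)=1$ defines a continuous decreasing function $\tilde\theta(s)$ on an interval $[0,s_*]$, with $\tilde\theta(s_*)=0$. Put $\bar X=-\tilde\psi'/\tilde\psi$ and $\bar\xi=-\tilde h'/\tilde h$. Both are continuous and positive.

Let $s(y)$ solve $s'=\bar X(\tilde\theta(s))$ with $s(0)=0$. It reaches $s_*$ at a finite time $y_*$. Put $\theta(y)=\tilde\theta(s(y))$ and $g(y)=s(y)^\beta$. Differentiating $\tilde\psi(\theta)\tilde h(g)=1$ gives $\theta'=-\beta s^{\beta-1}\bar\xi(g)$. Hence, integrating by parts in the second identity,
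\begin{equation}\label{eq:areas}
\int_0^{y_*}\theta\,\bar X(\theta)\,dy=\tilde A,\qquad\int_0^{y_*}g\,\bar\xi(g)\,dy=-\frac1\beta\int_0^{y_*}s\,\theta'\,dy=\frac{\tilde A}\beta .
\end{equation}

For small $\lambda>0$ put $k=\lfloor y_*/\lambda\rfloor$, $x=(1+\delta)\tilde A/(\beta\lambda^{1+\beta})$ and $\mathcal A=\mathcal A_0\cap\{\Psi\le x\}$. Let
\[
Z=\sum_{j=1}^k\theta(\lambda j)(X_j+a)+\sum_{j=1}^{k-1}g(\lambda j)\xi_j .
\]
Let $\tilde\Pb$ be the probability measure proportional to $e^{-Z}\mathbf 1_{\mathcal A_0}\Mb$. Since $\tilde\psi(\theta)\tilde h(g)=1$ along the curve, the total mass of $e^{-Z}\mathbf 1_{\mathcal A_0}\Mb$ is at least a constant $c>0$.

Under $\tilde\Pb$ the variables $X_j+a$ and $\xi_j$ are independent and bounded. Their means are $\bar X(\theta(\lambda j))$ and, for $0<j<k$, $\bar\xi(g(\lambda j))$. Kolmogorov's inequality gives $\max_j|\lambda\tilde T_j-s(\lambda j)|\to0$ in probability as $\lambda\to0$. By the law of large numbers and \eqref{eq:areas}, $\lambda^{1+\beta}\Psi\to\tilde A/\beta$ and $\lambda Z\to(1+1/\beta)\tilde A$ in probability. Therefore
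\begin{equation}\label{eq:many}
\Mb(\mathcal A)\ge c\,\tilde\Eb[e^Z;\Psi\le x]\ge\exp\big((1+1/\beta-o(1))\tilde A/\lambda\big).
\end{equation}

\subsubsection{Step 2: Moving the Source.}

For each tame side branch with root $z$, fix a minimizer $(\omega_w)$ for $\chi_r(z)$ that depends only on the shape of generations $0,\dots,r$ and on $\Y_r(z)$. By truncating partial sums at $1$, we may assume that it sums to exactly $1$ along each path to $\Y_r(z)$ and vanishes off these paths. There are finitely many cases, so all nonzero $\omega_w$ are at least some $c_0>0$.

Fix a small $\zeta>0$. Draw $X'_1,\dots,X_k'$ independently from $F$ conditioned on $[a,a+\zeta]$, and put
\[
t_0=s_0/c_0+(a+\zeta)k,\qquad\sigma_j=t_0+T_j-\sum_{i>j}X_i' .
\]
Then $s_0/c_0\le\sigma_j\le\tilde T_j+\zeta k+s_0/c_0$. Transform a marked tree in $\mathcal A$ in three steps: make $v$ the source, replace each $X_j$ by $X_j'$, and add $\omega_w\sigma_j$ to $X_w$ in each side branch at $u_j$.

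All descendants of the sets $\Y_r(z)$ are now infected exactly $t_0$ later than before, and only finitely many other nodes exist. So for all large $t$, the new infected tree at time $t+t_0$ equals $G(t)$.

We next bound the density of the new times. Fix the shape of the tree and all $X_j$ and $X_j'$. These determine $\Psi$ and the shifts. Every nonzero shift $\omega_w\sigma_j$ is at least $s_0$. So the image under this shift of $F$ restricted to $\Gamma$ is at most
\[
M\exp\big(\gamma_1(\omega_w\sigma_j+M)^\beta\big)\,F .
\]
At most $M^2(k+1)$ times are shifted, and $\tilde T_j\le(M+a)k$. By uniform continuity of $s\mapsto s^\beta$ on bounded sets, for large $k$,
\[
(\omega_w\sigma_j+M)^\beta\le\omega_w^\beta\tilde T_j^\beta+\nu(\zeta)k^\beta,
\]
where $\nu(\zeta)\to0$ as $\zeta\to0$. The terms $\omega_w^\beta\tilde T_j^\beta$ sum to $\Psi\le x$. The joint law of the $X_j'$ has density $e^{O(k)}$ with respect to $F^{\otimes k}$.

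Now integrate out the old $X_j$ and use the reversal symmetry. The image of $\mathbf 1_{\mathcal A}\Mb$ under the transformation is at most
\[
\exp\big(\gamma_1x+C\nu(\zeta)k^{1+\beta}+O(k)\big)\,\mathbf 1_{\mathcal D}\Mb .
\]
Since $x$ is of order $k^{1+\beta}$, we can fix $\zeta$ so that this factor, multiplied by $(M+1)^k$, is at most $e^{\gamma_1(1+\delta)x}$ for small $\lambda$.

\subsubsection{Step 3: The Error Probability.}

Let $H$ be any estimator of size $K$. In each tree it selects at most $K$ of the possible marked nodes. By Step 2, as $t\to\infty$,
\[
\Mb(\mathcal A)-K\le\Mb\big(\mathcal A,\ v\notin H(G(t))\big)\le e^{\gamma_1(1+\delta)x}\,\Pb\big(o\notin H(G(t+t_0))\big)+o(1).
\]
Choose $\lambda$ so that $\gamma_1(1+2\delta)x=L$. If $K\le\Mb(\mathcal A)-1$, the error of $H$ exceeds $\eps$. By \eqref{eq:many},
\[
\ln K(\eps)\ge(1-o(1))(1+\beta)\Big(\frac{\tilde A}\beta\Big)^{\beta/(1+\beta)}\Big(\frac L{\gamma_1(1+\delta)(1+2\delta)}\Big)^{1/(1+\beta)} .
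\]
Let $\delta\to0$, $\gamma_1\downarrow\gamma$ and $\tilde A\to A$. This completes the proof of Theorem~\ref{thm:gen}. \qed

\section{Conclusion}

We found the length of the shortest list that contains the source of a rumor with probability $1-\eps$. For regular trees with exponential spreading times, and for uniform attachment, the answer is exact up to a factor $1+o(1)$. For generic random trees it is exact at the logarithmic scale, for every tail exponent $\beta>0$. There the tail of the spreading time sets the power of $\ln(1/\eps)$, while the tree affects only the constant.

Some cases remain open. We have not found the prefactor of $K(\eps)$ on generic trees, and we have not treated offspring laws without exponential moments. At the two ends of the scale, Theorem~\ref{thm:gen} gives only one-sided bounds: $\ln K(\eps)\le L^{o(1)}$ for bounded spreading times, and $\ln K(\eps)\ge L^{1-o(1)}$ for densities with polynomial tails, under the degree condition in part (ii).

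\begin{thebibliography}{99}\small
\bibitem{AFKLT} L. Addario-Berry, C. Fontaine, R. Khanfir, L.-R. Langevin and S. T\^etu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614.
\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BB} S. Banerjee and S. Bhamidi. Root finding algorithms and persistence of Jordan centrality in growing random trees. \emph{Ann. Appl. Probab.} 32 (2022), 2180--2210.
\bibitem{Big} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14 (1977), 25--37.
\bibitem{BDL} S. Bubeck, L. Devroye and G. Lugosi. Finding Adam in random growing trees. \emph{Random Structures Algorithms} 50 (2017), 158--172.
\bibitem{CDL} R. Coll Josifov, L. Devroye and G. Lugosi. A study of centrality measures in random recursive trees. arXiv:2603.19493.
\bibitem{CX} H. Crane and M. Xu. Inference on the history of a randomly growing tree. \emph{J. R. Stat. Soc. B} 83 (2021), 639--668.
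\bibitem{DLM} L. Devroye, G. Lugosi and N. Maitra. Finding Adam in noisy trees. arXiv:2607.18201.
\bibitem{Gat} D. Gatzouras. On the lattice case of an almost-sure renewal theorem for branching random walks. \emph{Adv. Appl. Probab.} 32 (2000), 720--737.
\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142 (2004), 61--92.
\bibitem{KL} J. Khim and P.-L. Loh. Confidence sets for the source of a diffusion in regular trees. \emph{IEEE Trans. Netw. Sci. Eng.} 4 (2017), 27--40.
\bibitem{Ner} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.
\bibitem{Ros} U. R\"osler. A fixed point theorem for distributions. \emph{Stochastic Process. Appl.} 42 (1992), 195--214.
\bibitem{SZ11} D. Shah and T. Zaman. Rumors in a network: who's the culprit? \emph{IEEE Trans. Inform. Theory} 57 (2011), 5163--5181.
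\bibitem{SZ16} D. Shah and T. Zaman. Finding rumor sources on random trees. \emph{Oper. Res.} 64 (2016), 736--755. arXiv:1110.6230.
\end{thebibliography}

\end{document}
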